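\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mfs}[1]{\mathfrak{S}_{#1}}
\newcommand{\mfb}[1]{\mathfrak{B}_{#1}}
\newcommand{\sn}{\mfs n}
\newcommand{\bn}{\mfb n}
\newcommand{\snn}{\mfs{[\ol n,n]}}
\newcommand{\kl}[1]{\widetilde{C}_{#1}(1)}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tBC}{\mathsf{BC}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\inc}{\mathrm{inc}}

\begin{document}

\title[Hyperoctahedral group characters and Bruhat intervals]
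{Hyperoctahedral group characters and cancellation in Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Skandera's formulas for the values of
hyperoctahedral group characters at Kazhdan--Lusztig basis elements $\kl w$,
where $w \in \bn$ avoids the patterns $3412$ and $4231$.
A sign-reversing involution, which exchanges two letters of a signed
permutation, evaluates the induced sign characters directly on the Bruhat
interval below $w$. Linearity and classical generating functions for poset
tableaux give the other formulas. The argument replaces the planar networks,
immanants, and type-$\tA$ trace evaluations of the original proof.
We also recover the type-$\tBC$ chromatic symmetric function identity
and the reduction to codominant elements.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Given a finite Coxeter group $W$, call the linear extension of a class
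function to $\mathbb Q[W]$ a {\em trace}, and let
$\{\kl w \,|\, w \in W\}$ be the signless Kazhdan--Lusztig basis of this
algebra~\cite{KL}. Characters take values of both signs, so the sum which
defines a character evaluation at $\kl w$ usually involves much cancellation.
This suggests the following problem.

\begin{prob}\label{p:eval}
For natural families of traces $\theta$ and elements $w$, express
$\theta(\kl w)$ as the cardinality of an explicit set.
\end{prob}

In type $\tA$, interest in Problem~\ref{p:eval} goes back to
Haiman~\cite{Haiman} and Stanley--Stembridge~\cite{StanStem}.
For $w \in \sn$ avoiding $3412$ and $4231$, Clearman, Hyatt, Shelton, and
Skandera \cite[Thm.\,4.7]{CHSS} solved it for induced sign characters,
induced trivial characters, irreducible characters, and power sum traces.
Their sets consist of tableaux filled with elements of a unit interval order.

For elements $w$ of the hyperoctahedral group $\bn$ which avoid the same
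patterns, Skandera \cite[Thms.\,9.6, 9.8, 9.9]{SkanBC} solved the problem
in terms of pairs of tableaux. These are filled with elements of a poset
$Q(w)$, some of which are designated as {\em grounded}.
His proof constructs and classifies type-$\tBC$ zig-zag networks,
converts trace evaluations to immanants of their path matrices, and expands
these by a wreath product identity~\cite{SkanWreath}. It then interprets six
matrix functions separately and appeals to the type-$\tA$ theorem.
We know of no other proof. (The recent formulas in \cite{BHL}, \cite{JL}
concern the cohomology of Hessenberg varieties, whose characters differ from
those studied here by Lusztig's Fourier pairing.)

We will prove these theorems by working in the Bruhat interval below $w$.
Membership in this interval can be tested one position at a time.
An induced sign character evaluation is therefore a sum of products of signed
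sums, one for each block of a set partition. If a block is a chain of $Q(w)$,
its sum has at most two terms. If not, exchanging the letters in two suitable
positions cancels every term. The result is a single formula,
Theorem~\ref{t:coeff}, for the evaluation of all traces.

Several ingredients are known, and we include their short proofs so that the
whole argument can be seen. The membership test (Lemma~\ref{l:hull}) is a
special case of theorems of Gasharov--Reiner \cite[Thm.\,4.2]{GR} and
Sj\"ostrand~\cite{Sjo}, and our proof is an abridgement of theirs.
Lemma~\ref{l:twin} is close to a lemma of Gilboa and Lapid
\cite[Lem.\,2.2]{GL}, whose theorem \cite[Thm.\,1.3]{GL} implies the
type-$\tA$ analog of our cancellation. The generating functions for poset
tableaux (Proposition~\ref{p:tab}) belong to the theory developed in
\cite{Gash}, \cite{GV}, \cite{StanGraph}, \cite{StanStem}.
What we add is the cancellation in $\bn$ (Lemma~\ref{l:cancel}) and the
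observation that it suffices for all of the formulas.

In Section~\ref{s:bn} we collect the standard facts that we assume.
In Sections~\ref{s:bruhat} -- \ref{s:uio} we describe the Bruhat interval,
the poset $Q(w)$, and its tableaux. We state and prove the main theorem in
Section~\ref{s:main}. In Section~\ref{s:conseq} we derive its consequences
for graphs and codominant elements.

\section{The hyperoctahedral group and its traces}\label{s:bn}

Write $[n] = \{1,\dotsc,n\}$, $\ol a = -a$, and
$[\ol n,n] = \{\ol n,\dotsc,\ol 1,1,\dotsc,n\}$.
The group $\bn$ consists of the permutations $w \in \snn$ satisfying
$w_{\ol i} = \ol{w_i}$ for all $i$. The {\em long} and {\em short} one-line
notations of $w$ are $w_{\ol n} \cdots w_{\ol 1} w_1 \cdots w_n$ and
$w_1 \cdots w_n$. For $J \subseteq [n]$, let $\mfb J$ be the subgroup fixing
every letter outside of $J \cup \ol J$.

\subsection{The Bruhat order and smoothness}

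For $v \in \mfs N$ and $0 \leq a,b \leq N$, define
\begin{equation}\label{eq:d}
\begin{aligned}
 d_v(a,b) &= |\{v_1,\dotsc,v_a\} \mathbin{\triangle} [b]| \\
 &= 2\,\#\{i \leq a \,|\, v_i > b\} + b - a
  = 2\,\#\{i > a \,|\, v_i \leq b\} + a - b,
\end{aligned}
\end{equation}
where $\triangle$ denotes symmetric difference. The usual criterion for the
Bruhat order \cite[Thm.\,2.1.5]{BB} says that $v \leq w$ if and only if
$d_v(a,b) \leq d_w(a,b)$ for all $a,b$. This order is preserved by inversion.
The Bruhat order on $\bn$ is the restriction of that on $\snn$
\cite[Cor.\,8.1.9]{BB}, so we write $\leq$ for both.

Call a permutation {\em smooth} if its one-line notation avoids $3412$ and
$4231$. For $w \in \bn$ this refers to the long notation.
Inverses of smooth permutations are smooth. For smooth $w \in \bn$ we have
\begin{equation}\label{eq:kl}
  \kl w = \sum_{v \in \bn,\ v \leq w} v.
\end{equation}
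Indeed, the type-$\tA$ Schubert variety of $w$ is smooth~\cite{LakSan}.
The type-$\tC$ Schubert variety is the fixed locus of an involution of it
\cite[\S 6.1]{LakRag}, so is smooth too. The Kazhdan--Lusztig polynomials
$P_{v,w}$, $v \leq w$, then all equal $1$ \cite[Thm.\,A.2]{KL}.

\subsection{Traces}

Let $\Lambda = \bigoplus_k \Lambda_k = \mathbb Q[e_1,e_2,\dotsc]$ be the ring
of symmetric functions. (See \cite[Ch.\,7]{EC2}.) For $f \in \Lambda_k$, let
$\theta_f$ be the $\mfs k$-trace with Frobenius characteristic $f$.
The choices $f = e_\lambda, h_\lambda, s_\lambda, p_\lambda$ give the induced
sign character $\epsilon^\lambda$, the induced trivial character
$\eta^\lambda$, the irreducible character $\chi^\lambda$, and the power sum
trace $\psi^\lambda$.

Let $\varphi: \bn \rightarrow \sn$ be the homomorphism which forgets signs,
and define the linear characters
\begin{equation*}
  \sigma(v) = \sgn(\varphi(v)), \qquad
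  \delta(v) = (-1)^{\#\{i > 0 \,|\, v_i < 0\}}.
\end{equation*}
For $f \in \Lambda_k$ and $g \in \Lambda_{n-k}$, define the $\bn$-trace
\begin{equation*}
  \theta_{f,g} = \big( (\theta_f \circ \varphi) \otimes
  \delta \cdot (\theta_g \circ \varphi) \big)
  \big\uparrow_{\mfb k \times \mfb{n-k}}^{\bn},
\end{equation*}
which is bilinear in $f$ and $g$. When $\theta_f = \zeta^\lambda$ and
$\theta_g = \xi^\mu$ with $\zeta,\xi \in \{\epsilon,\eta,\chi,\psi\}$,
we denote it by $(\zeta\xi)^{\lambda,\mu}$, as in \cite[\S 4.2]{SkanBC}.
The traces $(\chi\chi)^{\lambda,\mu}$ are the irreducible characters of $\bn$
\cite[\S 5.5]{GP}.

Let $\lambda$ and $\mu$ have $r$ and $s$ parts. By transitivity of induction,
$(\epsilon\epsilon)^{\lambda,\mu}$ is induced from the linear character
$\sigma^{\otimes r} \otimes (\delta\sigma)^{\otimes s}$ of
$\mfb{\lambda_1} \times \cdots \times \mfb{\lambda_r} \times
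\mfb{\mu_1} \times \cdots \times \mfb{\mu_s}$.
Cosets of this subgroup correspond to ordered set partitions
$(J_1,\dotsc,J_r,K_1,\dotsc,K_s)$ of $[n]$ of {\em type} $(\lambda,\mu)$,
meaning that $|J_a| = \lambda_a$ and $|K_b| = \mu_b$. The formula for an
induced character thus reads
\begin{equation}\label{eq:induced}
  (\epsilon\epsilon)^{\lambda,\mu}(v) = \sum_{(J_1,\dotsc,K_s)}
  \prod_{a=1}^r \sigma(v|_{J_a}) \prod_{b=1}^s \delta\sigma(v|_{K_b}).
\end{equation}
The sum is over those partitions whose blocks are all stable under
$\varphi(v)$, and $v|_J$ is the element of $\mfb J$ which agrees with $v$
on $J$.

\section{Bruhat intervals}\label{s:bruhat}

The two lemmas of this section concern type $\tA$. We state them for $\mfs N$
and will apply them to $\snn$ by relabeling in order. Define
\begin{equation*}
  \lo_w(i) = \min\{w_j \,|\, j \geq i\}, \qquad
  \hi_w(i) = \max\{w_j \,|\, j \leq i\}.
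\end{equation*}
Both functions weakly increase, and $\lo_w(i) \leq i \leq \hi_w(i)$.

\begin{lem}\label{l:hull}
Let $v,w \in \mfs N$ with $w$ smooth. Then $v \leq w$ if and only if
\begin{equation}\label{eq:hull}
  \lo_w(i) \leq v_i \leq \hi_w(i) \quad \text{for all } i.
\end{equation}
\end{lem}

\begin{proof}
($\Rightarrow$) For $w$, the first count in the second line of (\ref{eq:d})
vanishes at $(a,b) = (i,\hi_w(i))$, and the second vanishes at
$(a,b) = (i-1,\lo_w(i)-1)$. They must then vanish for $v$ as well, which
gives (\ref{eq:hull}).

($\Leftarrow$) Suppose that (\ref{eq:hull}) holds and $v \not\leq w$.
Among pairs with $d_v(a,b) > d_w(a,b)$, choose one minimizing $d_w(a,b)$.
Both counts in (\ref{eq:d}) are positive for $v$, so (\ref{eq:hull}) provides
positions $p \leq a < q$ with $w_q \leq b < w_p$.
Changing $a$ or $b$ by $1$ changes each of $d_v$, $d_w$ by exactly $\pm 1$.
A change which decreased $d_w$ would thus preserve $d_v > d_w$,
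contrary to our choice. So all four changes increase $d_w$, that is,
\begin{equation*}
  w_a \leq b < w_{a+1}, \qquad c \leq a < c',
\end{equation*}
where $c$, $c'$ are the positions of $b$, $b+1$ in $w$. It follows that
$p < a < a+1 < q$ and $w_q < b < b+1 < w_p$.

Call a position $r$ {\em inner} if $p < r < q$ and $w_q < w_r < w_p$.
If neither $a$ nor $c$ is inner, then $w_a < w_q$ and $c < p$, so
$w_c w_p w_a w_q$ matches $3412$.
If neither $a+1$ nor $c'$ is inner, then $w_{a+1} > w_p$ and $c' > q$, so
$w_p w_{a+1} w_q w_{c'}$ matches $3412$.
Hence there are inner positions $r \leq a < s$ with $w_r \leq b < w_s$.
But then $w_p w_r w_s w_q$ matches $4231$.
\end{proof}

For $i < j$, let $t_{i,j}$ be the transposition of $i$ and $j$.
When $w$ is smooth, Lemma~\ref{l:hull} gives
\begin{equation}\label{eq:transp}
  t_{i,j} \leq w \quad \Longleftrightarrow \quad
  \lo_w(j) \leq i \ \text{ and } \ j \leq \hi_w(i).
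\end{equation}

\begin{lem}\label{l:twin}
If $w$ is smooth and $t_{i,j} \leq w$, then $\lo_w(i) = \lo_w(j)$ or
$\lo_{w^{-1}}(i) = \lo_{w^{-1}}(j)$.
\end{lem}

\begin{proof}
If $\lo_w(i) < \lo_w(j)$, then by (\ref{eq:transp}) the positions $r$, $s$ of
these two letters satisfy $i \leq r < s$ and $w_r < w_s \leq i$.
If also $\lo_{w^{-1}}(i) < \lo_{w^{-1}}(j)$, the same reasoning applied to
$w^{-1}$ gives $p < q \leq i$ with $i \leq w_p < w_q$.
Thus $p < q \leq r < s$ and $w_r < w_s \leq w_p < w_q$.
The weak inequalities are strict because $w_q \neq w_r$ and $s \neq p$.
So $w_p w_q w_r w_s$ matches $3412$, a contradiction.
\end{proof}

\section{Unit interval orders and poset tableaux}\label{s:uio}

From now on, fix a smooth element $w \in \bn$. Since
$\lo_w(\ol i) = \ol{\hi_w(i)}$, an element $v \in \bn$ satisfies $v \leq w$
as soon as (\ref{eq:hull}) holds for all $i > 0$.

\subsection{The type-$\tBC$ unit interval order}

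\begin{defn}\label{d:Q}
For $i,j \in [n]$, declare $i <_Q j$ if $i < j$ and $t_{i,j} \not\leq w$ in
$\snn$. Call $i$ {\em grounded} if $t_{\ol i,i} \leq w$.
Let $Q = Q(w)$ be the set $[n]$ with this relation and these grounded
elements.
\end{defn}

Condition (\ref{eq:transp}) persists when the interval from $i$ to $j$
shrinks. Therefore
\begin{equation}\label{eq:monotone}
  i' \leq i <_Q j \leq j' \quad \Longrightarrow \quad i' <_Q j',
\end{equation}
and in particular $Q$ is a poset. For the same reason, the grounded elements
form an initial segment $[\gamma]$, where $\gamma \geq 0$, and all are minimal
in $Q$. Let $Q'$ be the subposet of elements which are not grounded.

\begin{rem}\label{r:same}
This is the poset of \cite[\S 7.2]{SkanBC}. The definition there uses a planar
network $F_w$ which is covered by one path family of type $v$ if $v \leq w$ in
$\snn$, and by none otherwise \cite[Lem.\,5.3]{SkanDual}. If $(\pi_i)$ is the
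family of type $e$, it declares $i < j$ to be comparable when $\pi_i$, $\pi_j$
are disjoint, and $i$ to be grounded when $\pi_{\ol i}$, $\pi_i$ meet.
Now $\pi_i$, $\pi_j$ meet if and only if $t_{i,j} \leq w$. For if they meet,
exchanging their tails gives a covering family of type $t_{i,j}$.
Conversely, in a family of that type the paths from sources $i$, $j$ meet by
planarity, and exchanging their tails gives the family of type $e$.
We mention $F_w$ only to match the definitions, and no proof below uses it.
\end{rem}

For example, let $w = \ol1 3 \ol2$, with long notation $2\ol31\ol13\ol2$.
The inequalities (\ref{eq:hull}) are $\ol2 \leq v_1 \leq 2$ and
$\ol2 \leq v_2, v_3 \leq 3$. The only relation in $Q$ is $1 <_Q 3$, and the
elements $1$, $2$ are grounded.

\subsection{Poset tableaux}

Let $P$ be an induced subposet of $Q$ and let $u_1,\dotsc,u_n$ be commuting
variables. Following Stanley~\cite{StanGraph}, define a ring homomorphism
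$f \mapsto f^P$ from $\Lambda$ to $\mathbb Q[u_1,\dotsc,u_n]$ by
\begin{equation*}
  e_k^P = \sum_{i_1 <_P \cdots <_P i_k} u_{i_1} \cdots u_{i_k}.
\end{equation*}
A {\em $P$-tableau} $U$ is a filling of a Young diagram by elements of $P$,
with repetition allowed. Its entry in row $i$ and column $j$ is $U_{i,j}$, and
its {\em weight} is $\prod u_{U_{i,j}}$. Call $U$
\begin{enumerate}
\item {\em column-strict} if $U_{i,j} <_P U_{i+1,j}$ throughout,
\item {\em row-semistrict} if $U_{i,j} \not>_P U_{i,j+1}$ throughout,
\item {\em standard} if it has both of these properties,
\item {\em cyclically row-semistrict} if it is row-semistrict and in no row is
  the last entry greater in $P$ than the first.
\end{enumerate}
Associate tableaux to $\mfs k$-traces by the following table.
\begin{equation}\label{eq:table}
\begin{array}{c|c|l}
 \theta_f & f & \text{associated tableaux} \\ \hline
 \epsilon^\lambda & e_\lambda &
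   \text{column-strict, of the transposed shape } \lambda^\top \\
 \eta^\lambda & h_\lambda & \text{row-semistrict, of shape } \lambda \\
 \chi^\lambda & s_\lambda & \text{standard, of shape } \lambda \\
 \psi^\lambda & p_\lambda &
   \text{cyclically row-semistrict, of shape } \lambda
\end{array}
\end{equation}

\begin{prop}\label{p:tab}
In each line of {\rm (\ref{eq:table})}, $f^P$ is the sum of the weights of the
associated $P$-tableaux.
\end{prop}

\begin{proof}
For $e_\lambda$ this is the definition.

For $s_\lambda$ we use Gasharov's involution~\cite{Gash}.
Put $\nu = \lambda^\top$. By the Jacobi--Trudi identity
$s_\lambda = \det(e_{\nu_i - i + j})$, the polynomial $s_\lambda^P$ counts
pairs $(\tau, A)$ by weight and with sign $\sgn(\tau)$. Here
$\tau \in \mfs{\lambda_1}$, and $A$ is an array whose $j$th column is a chain
$A_{1,j} <_P A_{2,j} <_P \cdots$ with $c_j = \nu_{\tau_j} - \tau_j + j$
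entries. Call $(i,j)$, $j \geq 1$, a {\em violation} if $A_{i,j+1}$ exists and
$A_{i,j}$ is either absent or greater than it in $P$. If there is no violation,
then $c_j - j$ strictly decreases, so $\tau = e$ and $A$ is a standard tableau
of shape $\lambda$. All standard tableaux arise in this way.

Otherwise select the violation with $i$ least, and then $j$ greatest.
Column $j$ has at least $i-1$ entries. Exchange its part in rows $\geq i$ with
the part of column $j+1$ in rows $\geq i+1$. The two lengths become
$c_{j+1}-1$ and $c_j+1$, which corresponds to exchanging $\tau_j$ and
$\tau_{j+1}$. The new column $j+1$ is a chain because $(i,j)$ was a violation.
For the new column $j$ we need $A_{i-1,j} <_P A_{i+1,j+1}$ when both exist.
We know that
\begin{equation*}
  A_{i-1,j} \not>_P A_{i-1,j+1} <_P A_{i,j+1} <_P A_{i+1,j+1}.
\end{equation*}
One use of (\ref{eq:monotone}) gives $A_{i-1,j} < A_{i,j+1}$ as integers, and
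a second gives the required relation. In the new array $(i,j)$ is still a
violation. It is again the one selected, since nothing has changed in rows
$< i$, or in row $i$ to the right of column $j$. So these pairs cancel.

The case of $h_\lambda$ follows, because $h_k = s_{(k)}$ and $f \mapsto f^P$
is multiplicative.

For $p_\lambda$ it likewise suffices to consider one row, that is, words
$(a_i)_{i \in \mathbb Z/k}$ with no $a_i >_P a_{i+1}$. Requiring
$a_i >_P a_{i+1}$ for all $i$ in a set $S \subsetneq \mathbb Z/k$ cuts the
cycle into chains, whose sizes $\alpha(S)$ depend only on $S$. No word
satisfies this requirement for $S = \mathbb Z/k$. By inclusion--exclusion the
total weight is $E^P$, where $E = \sum_S (-1)^{|S|} e_{\alpha(S)}$.
This computation is valid for any poset. For the chain of positive integers,
$E^P$ is $E(u_1,u_2,\dotsc)$ and the words counted are the constant ones.
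Hence $E = p_k$.
\end{proof}

\section{Combinatorial trace evaluations}\label{s:main}

We first sum the linear characters in (\ref{eq:induced}) over one block, and
then multiply the results.

\subsection{Cancellation in one block}

For $J \subseteq [n]$, let $S_J = \{v \in \mfb J \,|\, v \leq w\}$.

\begin{lem}\label{l:cancel}
For every nonempty $J \subseteq [n]$ we have
\begin{align*}
  \sum_{v \in S_J} \sigma(v) &=
  \begin{cases}
    2^{|J \cap [\gamma]|} & \text{if $J$ is a chain of $Q$},\\
    0 & \text{otherwise},
  \end{cases}\\
  \sum_{v \in S_J} \delta\sigma(v) &=
  \begin{cases}
    1 & \text{if $J$ is a chain of $Q'$},\\
    0 & \text{otherwise}.
  \end{cases}
\end{align*}
\end{lem}

\begin{proof}
Given $v \in S_J$ with $v \neq e$, let $k \in J$ be the greatest letter moved
by $v$, and let $k'$ be its predecessor in $J \cup \ol J$.
The letters $v_k$ and $v^{-1}_k$ are moved by $v$ and differ from $k$, so both
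are at most $k'$. By Lemma~\ref{l:hull}, $\lo_w(k) \leq v_k \leq k'$ and
$k \leq \hi_w(v^{-1}_k) \leq \hi_w(k')$. Thus (\ref{eq:transp}) gives
\begin{equation}\label{eq:top}
  t_{k',k} \leq w.
\end{equation}

Suppose that $J$ is a chain, with least element $a$. Then (\ref{eq:top})
forces $k' \notin J$, so $k = a$ and $v = t_{\ol a,a}$. Hence $S_J$ is
$\{e, t_{\ol a,a}\}$ if $a$ is grounded, and is $\{e\}$ otherwise.
No other element of $J$ is grounded, since grounded elements are minimal.
Both formulas now follow from $\sigma(t_{\ol a,a}) = 1$ and
$\delta(t_{\ol a,a}) = -1$.

Suppose that $J$ is not a chain. Choose incomparable elements $i < j$ of $J$
with $j$ as large as possible. By (\ref{eq:top}), no element of $S_J$ moves a
letter greater than $j$. Replacing $w$ by $w^{-1}$ changes neither $Q$ nor the
two sums, so by Lemma~\ref{l:twin} we may assume that $\lo_w(i) = \lo_w(j)$.
Every $v \in S_J$ then satisfies
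\begin{equation*}
  \lo_w(i) = \lo_w(j) \ \leq\ v_i,\, v_j \ \leq\ j \leq \hi_w(i) \leq \hi_w(j).
\end{equation*}
By Lemma~\ref{l:hull}, exchanging $v_i$ and $v_j$ in the short one-line
notation is therefore an involution on $S_J$. It negates $\sigma$ and
preserves $\delta$, so both sums vanish.
\end{proof}

\subsection{Evaluation of all traces}

\begin{thm}\label{t:coeff}
Let $w \in \bn$ be smooth, and let $Q = Q(w)$ have $\gamma$ grounded elements.
For all $f \in \Lambda_k$ and $g \in \Lambda_{n-k}$ we have
\begin{equation}\label{eq:coeff}
  \theta_{f,g}(\kl w) = 2^\gamma \, [u_1 \cdots u_n] \, f^Q g^{Q'},
\end{equation}
where the brackets extract a coefficient.
\end{thm}

\begin{proof}
Both sides are bilinear, so let $f = e_\lambda$ and $g = e_\mu$.
The inequalities (\ref{eq:hull}) concern one position at a time and hold at
fixed points. So if $\varphi(v)$ stabilizes the blocks of a set partition,
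then $v \leq w$ if and only if $v|_J \in S_J$ for every block $J$.
By (\ref{eq:kl}) and (\ref{eq:induced}),
\begin{equation*}
  (\epsilon\epsilon)^{\lambda,\mu}(\kl w) = \sum_{(J_1,\dotsc,K_s)}
  \prod_{a=1}^r \Big( \sum_{v \in S_{J_a}} \sigma(v) \Big)
  \prod_{b=1}^s \Big( \sum_{v \in S_{K_b}} \delta\sigma(v) \Big),
\end{equation*}
summed over all ordered set partitions of type $(\lambda,\mu)$.
By Lemma~\ref{l:cancel}, a term equals $2^\gamma$ if each $J_a$ is a chain of
$Q$ and each $K_b$ is a chain of $Q'$, and equals $0$ otherwise.
The number of nonzero terms is $[u_1 \cdots u_n]\, e_\lambda^Q e_\mu^{Q'}$.
\end{proof}

A {\em marked $Q$-bitableau} is a pair $(U,V)$ of tableaux which together
contain each element of $Q$ exactly once, with all grounded elements in $U$,
and with an arbitrary subset of the grounded elements marked.
We can now state the main theorem.

\begin{thm}\label{t:main}
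Let $w \in \bn$ avoid $3412$ and $4231$, let $|\lambda| + |\mu| = n$, and let
$\zeta,\xi \in \{\epsilon,\eta,\chi,\psi\}$. Then
$(\zeta\xi)^{\lambda,\mu}(\kl w)$ is the number of marked $Q(w)$-bitableaux
$(U,V)$ in which $U$ is associated to $\zeta^\lambda$ and $V$ is associated to
$\xi^\mu$ by {\rm (\ref{eq:table})}.
\end{thm}

\begin{proof}
By Proposition~\ref{p:tab}, the coefficient in (\ref{eq:coeff}) counts these
pairs without their marks. Each pair can be marked in $2^\gamma$ ways.
\end{proof}

The four cases $\zeta,\xi \in \{\epsilon,\eta\}$ are \cite[Thm.\,9.6]{SkanBC},
the case $\chi\chi$ is \cite[Thm.\,9.8]{SkanBC}, and the case $\psi\psi$ is
\cite[Thm.\,9.9]{SkanBC}.

For example, let $w = \ol13\ol2$ again and consider the reflection character
$(\chi\chi)^{2,1}$. The tableau $V$ must contain $3$, and $U$ is $12$ or $21$
with one of four markings, so the evaluation is $8$. To check this, add the
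sixteen signed permutation matrices of the elements $v \leq w$.
The diagonal of the sum is $(0,0,8)$.

\section{Graph coloring and codominant elements}\label{s:conseq}

The proof of the main theorem is complete. The related results of
\cite{SkanBC} on graphs and codominant elements follow with little more work.

\subsection{Colorings and orientations}

Let $\inc(Q)$ be the incomparability graph of $Q$. A {\em proper marked
$\tBC$-coloring} assigns nonzero integers to its vertices, so that adjacent
vertices have different colors and grounded vertices have positive colors, and
marks any subset of the grounded vertices. Give colors $i$ and $\ol i$ the
weights $x_i$ and $y_i$, and let $X^{\tBC}_{\inc(Q)}$ be the generating
function of these colorings. This is Skandera's analog of the chromatic
symmetric function~\cite{StanSymm}, and the following is
\cite[Thms.\,10.5, 11.4]{SkanBC}.

\begin{cor}\label{c:chrom}
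For smooth $w \in \bn$ we have
\begin{equation*}
  \sum_{\lambda,\mu} (\epsilon\epsilon)^{\lambda,\mu}(\kl w)\,
  m_\lambda(x) m_\mu(y) = X^{\tBC}_{\inc(Q(w))}.
\end{equation*}
Thus $\inc(Q(w))$ and its grounded vertices determine all trace evaluations
at $\kl w$.
\end{cor}

\begin{proof}
The color classes of a proper coloring are the chains $J_a$, $K_b$ in the
proof of Theorem~\ref{t:coeff}, and the characters
$(\epsilon\epsilon)^{\lambda,\mu}$ span the space of traces.
\end{proof}

The alternatives to row-semistrict tableaux in \cite[Cor.\,9.7]{SkanBC} can be
obtained one row at a time. In the last of the counts below, elements of the
Bruhat interval take the place of path families.

\begin{cor}\label{c:rows}
For nonempty $J \subseteq [n]$, the number of row-semistrict orderings of $J$
equals
\begin{enumerate}
\item the number of permutations $\tau$ of $J$ with no excedance
  $\tau(a) >_Q a$,
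\item the number of acyclic orientations of the subgraph of $\inc(Q)$ induced
  by $J$,
\item $|S_J| / 2^{|J \cap [\gamma]|}$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply inclusion--exclusion to the forbidden adjacent pairs of an ordering, or
to the excedances of a permutation. In either case a compatible set of
forbidden pairs links $J$ into some number $c$ of chains, and can be completed
in $c!$ ways. Both numbers therefore equal $\sum (-1)^{|J|-c}\, c!$, summed
over partitions of $J$ into chains. This is $(-1)^{|J|}$ times the chromatic
polynomial of the subgraph at $-1$, which counts its acyclic
orientations~\cite{StanAcyclic}. For (3), the proof of Theorem~\ref{t:coeff}
applies unchanged with $J$ and $S_J$ in place of $[n]$ and $S_{[n]}$.
Take $f = h_{|J|}$ and $g = 1$.
\end{proof}

\subsection{Codominant elements}

Skandera calls $v \in \bn$ {\em codominant} if $v_1 \cdots v_n$ avoids the
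signed patterns $1\ol2$, $\ol21$, $\ol2\ol1$, $312$, $3\ol12$. (A subword
matches a signed pattern if it has the same signs and the same relative order
of absolute values.) The following is \cite[Cor.\,10.8]{SkanBC}, and the word
used to prove it is that of \cite[Alg.\,7.9]{SkanBC}.

\begin{cor}\label{c:codom}
For each smooth $w \in \bn$ there is a smooth, codominant $v \in \bn$ with
$Q(v) = Q(w)$. Hence $\theta(\kl v) = \theta(\kl w)$ for every trace $\theta$.
\end{cor}

\begin{proof}
By (\ref{eq:monotone}) and the minimality of grounded elements, there are
integers $\gamma \leq b_1 \leq \cdots \leq b_n = n$ with $b_i \geq i$, such
that $i <_Q j$ exactly when $j > b_i$. For $i = 1,\dotsc,n$, let $v_i$ be the
greatest unused letter of $\{\ol\gamma,\dotsc,\ol1,\gamma+1,\dotsc,n\}$ which
does not exceed $b_i$. There are $b_i - i + 1 \geq 1$ candidates at step $i$.
An unused letter smaller than an earlier letter is always a candidate, so
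$v_1 \cdots v_n$ avoids the ordinary pattern $312$. Unused negative letters
are also always candidates, so they occur in the order
$\ol1,\dotsc,\ol\gamma$. Since these letters have the smallest absolute
values, $v$ is codominant.

In the long notation of $v$, letters greater than $\gamma$ lie in the right
half, letters less than $-\gamma$ lie in the left half, and the others occur
in decreasing order. A subword matching $312$ cannot lie in the right half, so
its letters are at most $\gamma$, and its middle letter is then less than
$-\gamma$. By symmetry, the middle letter of a subword matching $231$ exceeds
$\gamma$. In a subword matching $3412$ or $4231$, a letter greater than
$\gamma$ would therefore precede a letter less than $-\gamma$.
So $v$ is smooth.

Now we compute $Q(v)$ from (\ref{eq:transp}). For $i > 0$ we have
$\hi_v(i) = b_i$, because the letter $b_i$ lies in the left half or has been
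used by the end of step $i$. Let $i < j \leq b_i$. Before step $i$, the least
unused letter is at most $i$. It is not chosen in steps $i,\dotsc,j-1$, each
of which has at least two candidates. So $\lo_v(j) \leq i$, and $Q(v)$, $Q(w)$
have the same relations. No $i > \gamma$ is grounded in $Q(v)$, since
$\hi_v(\ol i) \leq \gamma$. If $\gamma > 0$, the letter $\ol\gamma$ lies in a
position $\geq \gamma$, so $\lo_v(\gamma) \leq \ol\gamma$ and $\gamma$ is
grounded. Thus $Q(v) = Q(w)$, and Corollary~\ref{c:chrom} gives the last claim.
\end{proof}

Like the results of \cite{SkanBC}, ours concern the specialization $q = 1$ of
the Hecke algebra. The subgroups $\mfb J$ are in general not parabolic, and
our argument does not supply the $q$-analogs requested in
\cite[Prob.\,9.11]{SkanBC}.

\begin{prob}
Find a Hecke algebra version of Lemma~\ref{l:cancel} which leads to a
$q$-analog of Theorem~\ref{t:coeff}.
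\end{prob}

\begin{thebibliography}{99}

\bibitem{BB}
{\sc A.~Bj\"orner and F.~Brenti}.
{\em Combinatorics of Coxeter groups}. Springer, New York (2005).

\bibitem{BHL}
{\sc P.~Brosnan, J.~Hong, and D.~Lee}.
Hessenberg character (2026). Preprint, arXiv:2611.06852.

\bibitem{CHSS}
{\sc S.~Clearman, M.~Hyatt, B.~Shelton, and M.~Skandera}.
Evaluations of Hecke algebra traces at Kazhdan--Lusztig basis elements.
{\em Electron. J. Combin.}, {\bf 23}, 2 (2016). Paper 2.7.

\bibitem{Gash}
{\sc V.~Gasharov}.
Incomparability graphs of $(3+1)$-free posets are $s$-positive.
{\em Discrete Math.}, {\bf 157} (1996) pp. 193--197.

\bibitem{GR}
{\sc V.~Gasharov and V.~Reiner}.
Cohomology of smooth Schubert varieties in partial flag manifolds.
{\em J. London Math. Soc. (2)}, {\bf 66} (2002) pp. 550--562.

\bibitem{GP}
{\sc M.~Geck and G.~Pfeiffer}.
{\em Characters of finite Coxeter groups and Iwahori--Hecke algebras}.
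Oxford University Press, New York (2000).

\bibitem{GV}
{\sc I.~Gessel and G.~Viennot}.
Determinants, paths, and plane partitions (1989). Preprint.

\bibitem{GL}
{\sc S.~Gilboa and E.~Lapid}.
Some combinatorial results on smooth permutations (2019). arXiv:1912.04725.

\bibitem{Haiman}
{\sc M.~Haiman}.
Hecke algebra characters and immanant conjectures.
{\em J. Amer. Math. Soc.}, {\bf 6} (1993) pp. 569--595.

\bibitem{JL}
{\sc H.~Jeong and S.~J. Lee}.
$hh$-positivity for regular semisimple Hessenberg varieties of type $C$ (2026).
Preprint, arXiv:2612.50176.

\bibitem{KL}
{\sc D.~Kazhdan and G.~Lusztig}.
Representations of Coxeter groups and Hecke algebras.
{\em Invent. Math.}, {\bf 53} (1979) pp. 165--184.

\bibitem{LakRag}
{\sc V.~Lakshmibai and K.~N. Raghavan}.
{\em Standard monomial theory: invariant theoretic approach}.
Springer, Berlin (2008).

\bibitem{LakSan}
{\sc V.~Lakshmibai and B.~Sandhya}.
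Criterion for smoothness of Schubert varieties in $SL(n)/B$.
{\em Proc. Indian Acad. Sci. (Math. Sci.)}, {\bf 100} (1990) pp. 45--52.

\bibitem{Sjo}
{\sc J.~Sj\"ostrand}.
Bruhat intervals as rooks on skew Ferrers boards.
{\em J. Combin. Theory Ser. A}, {\bf 114} (2007) pp. 1182--1198.

\bibitem{SkanDual}
{\sc M.~Skandera}.
On the dual canonical and Kazhdan--Lusztig bases and 3412, 4231-avoiding
permutations. {\em J. Pure Appl. Algebra}, {\bf 212} (2008).

\bibitem{SkanWreath}
{\sc M.~Skandera}.
Generating functions for monomial characters of wreath products
$\mathbb Z/d\mathbb Z \wr \mathfrak S_n$.
{\em Enum. Combin. Appl.}, {\bf 1}, 2 (2021). Paper S2R10.

\bibitem{SkanBC}
{\sc M.~Skandera}.
Hyperoctahedral group characters and a type-BC analog of graph coloring (2024).
arXiv:2402.04148.

\bibitem{StanAcyclic}
{\sc R.~Stanley}.
Acyclic orientations of graphs.
{\em Discrete Math.}, {\bf 5} (1973) pp. 171--178.

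\bibitem{StanSymm}
{\sc R.~Stanley}.
A symmetric function generalization of the chromatic polynomial of a graph.
{\em Adv. Math.}, {\bf 111} (1995) pp. 166--194.

\bibitem{StanGraph}
{\sc R.~Stanley}.
Graph colorings and related symmetric functions: ideas and applications.
{\em Discrete Math.}, {\bf 193} (1998) pp. 267--286.

\bibitem{EC2}
{\sc R.~Stanley}.
{\em Enumerative Combinatorics}, vol.~2.
Cambridge University Press, Cambridge (1999).

\bibitem{StanStem}
{\sc R.~Stanley and J.~Stembridge}.
On immanants of Jacobi--Trudi matrices and permutations with restricted
position. {\em J. Combin. Theory Ser. A}, {\bf 62} (1993) pp. 261--279.

\end{thebibliography}
\end{document}
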